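\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Wb}{\mathbf W}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Db}{\mathbf D}
\newcommand{\hb}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Op}{O_\prec}
\newcommand{\hl}{\widehat\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp eigenvalue estimates for the noisy GL]{Sharp eigenvalue estimates for the graph Laplacian of a high-dimensional noisy point cloud}
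\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gaussian affinity matrix and the graph Laplacian (GL) of $n$ points in $\R^p$, $p\asymp n$, when a signal of strength $\lambda$ is corrupted by noise and the bandwidth is $h\gtrsim p$. For weak signals of any fixed dimension, we prove that the $i$-th bulk eigenvalue is within $n^{-2/3}i^{-1/3}+\lambda/h$ of its Marchenko--Pastur quantile, and that the second term is necessary. For bounded $\lambda$ this improves the rate $n^{-1/4}$ of Ding and Wu to $n^{-1}$ inside the bulk. We also count and locate the outliers. For an arbitrary signal, with no assumption on its strength or dimension, we show that the clean affinity matrix $\Wb_1$ determines every noisy eigenvalue up to $(\|\Wb_1\|/h)^{1/2}$. In the usual normalization this improves the rate $n^{-1/2}$ to at most $n^{-1}$. The bound is attained when $h\asymp p$, as we show by finding the limiting bulk distributions for strong signals. All rates hold up to arbitrarily small powers of $n$.
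\end{abstract}

\maketitle

\section{Introduction}

Eigenmaps, diffusion maps and spectral clustering are computed from the spectrum of a graph Laplacian (GL), so their reliability depends on how this spectrum responds to noise. Given a point cloud $x_1,\dots,x_n\in\R^p$, a fixed $\upsilon>0$ and a \emph{bandwidth} $h$, the \emph{affinity}, \emph{degree} and \emph{transition} matrices are
\begin{equation}\label{eq_W}
\Wb(i,j)=\exp\Big(-\upsilon\frac{|x_i-x_j|^2}{h}\Big),\qquad \Db=\diag(\Wb\one),\qquad \Ab=\Db^{-1}\Wb .
\end{equation}
The GL is $(I-\Ab)/h$, so it is enough to study $\Wb$ and $\Ab$.

Ding and Wu \cite{DW} described these spectra for a one-dimensional signal across the regions of signal-to-noise ratio (SNR). They left open the exact number of outliers, their relation to the signal, and multidimensional signals whose strength is comparable to the total noise. We answer these questions and sharpen their convergence rates in both the low and the high SNR regions.

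\subsection{Mathematical setup}
We observe $x_i=z_i+y_i$. The noise vectors $y_i$ are i.i.d.\ and independent of the signals $z_i$. Their entries are independent and uniformly sub-Gaussian, with mean $0$ and variance $1$. Throughout, $h$ is deterministic and
\begin{equation}\label{eq_regime}
n\asymp p,\qquad C^{-1}p\le h\le n^{C}.
\end{equation}
This includes both bandwidths $h=p$ and $h=p+\lambda$ of \cite{DW}. Set
\[
c=\frac np,\qquad t=\frac{2\upsilon p}{h},\qquad b=te^{-t},\qquad \varsigma=1-e^{-t}-b .
\]
Let $\Wb_1,\Db_1,\Ab_1$ be the matrices \eqref{eq_W} of the clean points $z_i$. Let
\[
\Wb_a=e^{-t}\Wb_1+(1-e^{-t})I,
\]
with degree and transition matrices $\Db_a$ and $\Ab_a$.

Some results hold for arbitrary signals. The others concern the \emph{spiked model}
\begin{equation}\label{eq_spiked}
z_i=(\sqrt{\lambda_1}\,\xi_{i1},\dots,\sqrt{\lambda_d}\,\xi_{id},0,\dots,0),\qquad \lambda_l\asymp n^{\alpha_l},\quad \alpha_l\ge0 .
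\end{equation}
Here $d$ is fixed, and the $\xi_i$ are i.i.d.\ copies of a centered sub-Gaussian vector $\xi\in\R^d$ whose coordinates have positive variance. The laws of $\xi$ and of the first $d$ noise coordinates do not depend on $n$. We write
\[
\lambda=\max_l\lambda_l,\qquad \alpha=\max_l\alpha_l,\qquad \beta=\lambda/h .
\]

\subsection{Relationship with the manifold model}
The coordinates of $\xi$ may be dependent, so \eqref{eq_spiked} contains samples from a compact manifold in $\R^d$. As in \cite{DW}, the signal occupies the first $d$ coordinates. For Gaussian noise this is no restriction, by rotation invariance. Theorem \ref{thm_general} and Corollary \ref{cor_generalA} apply to any manifold in any position.

\subsection{Some related works}
El Karoui showed that $\Wb$ is close to a low-rank perturbation of a shifted Gram matrix for pure noise \cite{EK1}, and that $\Wb/n$ is close to a multiple of $\Wb_1/n$ for strong signals \cite{EK2}. Rates for individual eigenvalues under pure noise were obtained in \cite{DW1}, and outliers for Gaussian mixtures were studied in \cite{CB}.

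The closest work is \cite{DW}, whose theorems concern $d=1$. For $h=p$ and $\alpha<1$, the eigenvalues of $\Wb$ are compared there with the quantiles of a shifted Marchenko--Pastur (MP) law. Up to small powers of $n$, the error is $n^{-1/4}+\lambda n^{-1/2}$ for $\alpha<1/2$, with at most four leading eigenvalues excluded. For $\alpha\ge1/2$ it is $\lambda/p$, with up to $C4^{\lceil 1/(1-\alpha)\rceil}$ leading eigenvalues excluded. For strong signals, \cite{DW} bounds $n^{-1}\|\Wb-\Wb_a\|$ by $n^{-1/2}$ when $h=p$ and $1\le\alpha<2$, or when $h=p+\lambda$ and $\alpha\ge1$. Perturbation bounds for other kernels, noise models and dimensions, and for eigenvectors, appear in \cite{EKW,AR,DM,LPZZ}.

For Gram matrices with independent entries, rigidity at the scale $n^{-2/3}i^{-1/3}$ is proved in \cite{PY,BEKYY}. The recent local laws \cite{FMPW,MM} allow dependent coordinates, but assume a feature dimension proportional to $n$. The Gaussian kernel has an infinite-dimensional feature map.

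\subsection{An overview of our results}
The ratio $\beta=\lambda/h$ organizes the results. When $\beta$ is small, Theorem \ref{thm_bulk} gives the rate $n^{-2/3}i^{-1/3}+\beta$ for the bulk, and Theorem \ref{thm_out} locates the outliers. For $d=1$, $h=p$ and a continuous signal there are exactly $\lceil1/(1-\alpha)\rceil$ outliers, except at the exponents $\alpha=1-1/k$. At each such exponent a transition of BBP type \cite{BBP} occurs. For any signal, Theorem \ref{thm_general} compares all eigenvalues of $\Wb$ and $\Wb_a$. Theorem \ref{thm_laws} shows that the bulk leaves the MP law when $\beta\asymp1$, and becomes a mixture of semicircle laws when $\beta$ diverges at a moderate rate.

The proofs have three main ingredients. First, the nonlinear part of the noise kernel is only $n^{-1/2}$-small in norm, but it contributes at second order to the self-consistent equation. This lets us run the local law scheme of \cite{PY,EKYY}. Second, the outliers come from polynomials in the signal coordinates. These are independent of the remaining noise, so the finite-rank method of \cite{BGM} applies. Third, for strong signals we bound the perturbation as a quadratic form relative to the clean matrix. That random perturbations can beat Weyl's inequality is known from \cite{OVW}.

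Sections \ref{sec_I} and \ref{sec_II} state the results, and Section \ref{sec_disc} discusses their limits. Appendix \ref{app_pre} collects the tools. Appendices \ref{app_I} and \ref{app_II} contain the proofs.

\smallskip
\noindent{\bf Conventions.} Eigenvalues $\lambda_i(B)$ are in decreasing order. We use $|\cdot|$ for Euclidean and Hilbert norms, $\|\cdot\|$ and $\|\cdot\|_F$ for operator and Frobenius norms, and $\circ$ for the Hadamard product. Large and small positive constants are denoted by $C$ and $c_0$. An event holds \emph{with high probability} if its complement has probability $O(n^{-D})$ for every $D$. We write $X\prec Y$ or $X=\Op(Y)$ if $|X|\le n^\delta Y$ with high probability for every $\delta>0$, uniformly in all indices. Such bounds, with $Y\ge n^{-C}$ deterministic, pass to conditional expectations when the moments of $X$ are polynomially bounded. This is the case whenever we use this fact.

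\section{Main results (I): low signal-to-noise region}\label{sec_I}

In this section we assume \eqref{eq_spiked} and $\beta\le n^{-\epsilon}$ for some fixed small $\epsilon>0$. For $h\asymp p$ this means $\alpha<1$.

\subsection{Some definitions}
Put $\gamma_\pm=(1\pm\sqrt c)^2$. The MP law is
\[
\mu_c(\mathrm dx)=(1-c^{-1})_+\delta_0(\mathrm dx)+\frac{\sqrt{[(\gamma_+-x)(x-\gamma_-)]_+}}{2\pi cx}\,\mathrm dx .
\]
Let $N=\min(n,p-d)$. For $i\le N$, the typical location $\gamma_i\in[\gamma_-,\gamma_+]$ is defined by $\mu_c([\gamma_i,\infty))=i/n$. We normalize the eigenvalues by
\[
\hl_i=(\lambda_i(\Wb)-\varsigma)/b .
\]
Let $u_i\in\R^d$ consist of the first $d$ coordinates of $x_i$. Fix an integer $L$ with $h\beta^L\le1$. For multi-indices $k\in\mathbb N_0^d$ of degree $|k|$, put
\[
\psi_k(u)=\Big(\frac{2\upsilon}{h}\Big)^{|k|/2}\frac{u^k}{\sqrt{k!}} .
\]
Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues, padded with zeros, of the deterministic matrix
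\begin{equation}\label{eq_theta}
\frac nt\operatorname{cov}\big((\psi_k(u_1))_{0<|k|\le L}\big).
\end{equation}
Finally, set $\theta_*=c+\sqrt c$ and
\[
r=1+\#\{j:\theta_j>\theta_*\},\qquad
\rho(\theta)=\begin{cases}\theta+\theta/(\theta-c),&\theta>\theta_*,\\ \gamma_+,&\theta\le\theta_* .\end{cases}
\]

\subsection{Spectrum of kernel affinity matrices}

\begin{theorem}[Bulk eigenvalues]\label{thm_bulk}
Suppose \eqref{eq_regime} and \eqref{eq_spiked} hold and $\beta\le n^{-\epsilon}$.
\begin{enumerate}
\item For $r<i\le(1-\epsilon)N$,
\begin{equation}\label{eq_bulk}
|\hl_i-\gamma_i|\prec n^{-2/3}i^{-1/3}+\beta .
\end{equation}
\item If $|c-1|\ge\epsilon$, then \eqref{eq_bulk} holds for all $r<i\le N$, with $\min(i,N+1-i)^{-1/3}$ in place of $i^{-1/3}$. For $p+C\le i\le n$ we have $|\hl_i|\prec n^{-1/2}+\beta$.
\item If also $\beta\ge n^{-1+\epsilon}$, then with probability tending to one there is an index $c_0N\le i\le(1-c_0)N$ with $\gamma_i-\hl_i\ge c_0\beta$.
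\end{enumerate}
\end{theorem}

The first term of \eqref{eq_bulk} is the spacing of the $\gamma_i$, and it matches the rate for linear Gram matrices. By part (3), the second term cannot be reduced.

\begin{theorem}[Outlying eigenvalues]\label{thm_out}
Under the same assumptions, $\hl_1=(n/t)(1+\Op(\beta))$. For each fixed $j\ge1$, with $s_j=(\theta_j-\theta_*)_+$,
\begin{equation}\label{eq_out}
|\hl_{j+1}-\rho(\theta_j)|\prec n^{-2/3}+n^{-1/2}(\sqrt{s_j}+s_j)+\beta(1+s_j).
\end{equation}
\end{theorem}

No separation of $\theta_j$ from the threshold is required. The first two terms have the form familiar from spiked covariance matrices \cite{BKYY}.

\begin{corollary}\label{cor_count}
Let $h=p$ and $\alpha<1$. Suppose that no nonzero polynomial vanishes almost surely at $\xi$.
\begin{enumerate}
\item The numbers $\theta_j$ are comparable to the numbers $n^{1-\sum_lk_l(1-\alpha_l)}$, $0<|k|\le L$, arranged in decreasing order. If none of these exponents is zero, then for large $n$
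\[
r=\#\Big\{k\in\mathbb N_0^d:\ \sum_lk_l(1-\alpha_l)<1\Big\}.
\]
For $d=1$ this equals $\lceil1/(1-\alpha)\rceil$.
\item Let $d=1$. If $\alpha=0$, then $\theta_1=c(1+\lambda\E\xi^2)+o(1)$. If $\alpha>0$ and $\pi_k$ is the monic orthogonal polynomial of degree $k\le L$ for the law of $\xi$, then
\[
\theta_k=(1+o(1))\,\frac{n}{2\upsilon}\Big(\frac{2\upsilon\lambda}{p}\Big)^k\frac{\E\pi_k(\xi)^2}{k!}.
\]
\end{enumerate}
\end{corollary}

For example, let $\xi$ be standard Gaussian and $\lambda=\ell p^{1-1/k}$ with $k\ge2$. Then the $(k+1)$-th eigenvalue leaves the bulk at the threshold $(2\upsilon)^{k-1}\ell^k=1+c^{-1/2}$. Polynomial spikes at fractional exponents also occur in other nonlinear models \cite{GKKMZ,MLHD}. The graded structure of \eqref{eq_theta} is that of the flat limit of kernel matrices \cite{BU}.

\subsection{Spectrum of transition matrices}

\begin{corollary}\label{cor_lowA}
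Parts (1) and (2) of Theorem \ref{thm_bulk}, and Theorem \ref{thm_out}, hold with $\Wb$ replaced by $ne^{-t}\Ab$.
\end{corollary}

\section{Main results (II): arbitrary signal strength}\label{sec_II}

\subsection{Spectra of affinity and transition matrices}

\begin{theorem}\label{thm_general}
Suppose \eqref{eq_regime} holds. Uniformly over all deterministic $z_1,\dots,z_n\in\R^p$, we have $\|\Wb-\Wb_a\|\prec h^{-1/2}\|\Wb_1\|$ and
\begin{equation}\label{eq_general}
\max_{1\le i\le n}|\lambda_i(\Wb)-\lambda_i(\Wb_a)|\prec\sqrt{\|\Wb_1\|/h}\,.
\end{equation}
\end{theorem}

Random signals are covered by conditioning. The operator norm bound is elementary and contains the rate $n^{-1/2}$ of \cite{DW} for $\Wb/n$. The eigenvalue bound is smaller by the factor $\|\Wb_1\|^{1/2}$. Since $\|\Wb_1\|\le n$, it gives the rate $n^{-1}$ for the eigenvalues of $\Wb/n$ when $h=p$. When $h=p+\lambda$ and $\alpha\ge1$, it gives $n^{-(1+\alpha)/2}$.

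\begin{corollary}\label{cor_generalA}
In the same setting, $\max_i|\lambda_i(\Ab)-\lambda_i(\Ab_a)|\prec h^{-1/2}$. If $\min_i\Db_1(i,i)\ge c_0n$, then
\[
\max_i|\lambda_i(\Ab)-\lambda_i(\Ab_1)|\prec(nh)^{-1/2}.
\]
\end{corollary}

The degree condition comes from \cite{EKW}. It holds for a compact manifold when $h\gtrsim\lambda$. For $h=p+\lambda$ and $\alpha\ge1$ the rate is again $n^{-(1+\alpha)/2}$, compared with $n^{-1/2}+n^{1-\alpha}$ in \cite{DW}.

\subsection{Bulk spectrum for strong signals}
Let $NC(k)$ be the set of noncrossing partitions of the cycle $\mathbb Z/k\mathbb Z$. Label the blocks of a partition $\pi$ by $1,\dots,|\pi|$, and let $\pi(l)$ be the label of the block containing $l$.

\begin{theorem}\label{thm_laws}
Suppose \eqref{eq_regime} and \eqref{eq_spiked} hold and $n/p\to c_\infty$. The following empirical spectral distributions (ESDs) converge weakly in probability.
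\begin{enumerate}
\item Suppose $\lambda_l/h\to\beta_l\in[0,\infty)$, and let $\mathsf k(\xi,\xi')=\exp(-\upsilon\sum_l\beta_l(\xi_l-\xi'_l)^2)$. The ESD of $(\Wb-\varsigma I)/b$ converges to the compactly supported law with $k$-th moment
\[
\sum_{\pi\in NC(k)}c_\infty^{|\pi|-1}\,\E\prod_{l=1}^k\mathsf k(\xi_{\pi(l)},\xi_{\pi(l+1)}),
\]
where $\xi_{\pi(l)}$ denotes the sample with index $\pi(l)$.
\item Suppose $\lambda_1=\dots=\lambda_d$. Let $\xi$ have a bounded continuous density $\mathsf p$ on $\R^d$ or on a closed smooth submanifold, and let $d_0\ge1$ be the dimension of this space. If $\beta\to\infty$ and $\beta^{d_0/2}\le n^{1-\epsilon}$, the ESD of $\beta^{d_0/4}(\Wb-(1-e^{-t})I)/b$ converges to the law of
\[
\big(c_\infty(\pi/2\upsilon)^{d_0/2}\,\mathsf p(\xi)\big)^{1/2}\,\mathsf s ,
\]
where $\mathsf s$ is semicircular on $[-2,2]$ and independent of $\xi$.
\end{enumerate}
\end{theorem}

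The law in (1) has mean $1$ and variance $c_\infty\E\mathsf k^2$. It is therefore different from $\mu_{c_\infty}$ unless all $\beta_l$ vanish. For $h=p$, part (2) covers $1<\alpha<1+2/d_0$, the range in which a point has polynomially many neighbors at distance $O(\sqrt h)$.

\begin{remark}[Sharpness of \eqref{eq_general}]
By Lemma \ref{lem_rank}, with probability $1-O(n^{-D})$ the matrix $\Wb_1$ has at most $C(\log n)^d$ eigenvalues above $n^{-D}$ in case (1). This covers the case $d>1$, $\alpha_l=1$ left open in \cite{DW}. In case (2) it has at most $C\beta^{d_0/2}(\log n)^d$ such eigenvalues. So all but $o(n)$ eigenvalues of $\Wb_a$ are within $n^{-D}$ of $1-e^{-t}$.

Now let $h\asymp p$. By Theorem \ref{thm_laws}, a positive fraction of the eigenvalues of $\Wb$ are at distance at least $c_0$, respectively $c_0\beta^{-d_0/4}$, from $1-e^{-t}$. In case (2), Bernstein's inequality for the row sums gives $\|\Wb_1\|\prec n\beta^{-d_0/2}$. Thus \eqref{eq_general} is attained in both cases, up to $n^\delta$.
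\end{remark}

\section{Discussion and Conclusion}\label{sec_disc}
For weak signals, the Gaussian affinity matrix is as rigid as a linear Gram matrix, apart from an unavoidable displacement of order $\lambda/h$. Its outliers are those of an explicit finite-rank deformation. For strong signals, its eigenvalues are much more stable than its operator norm suggests.

Several questions remain. We have not determined the fluctuations at the edge, where the Tracy--Widom law is natural to expect if $\beta\ll n^{-2/3}$. Theorem \ref{thm_laws} has no rate, and we prove that \eqref{eq_general} is sharp only for $h\asymp p$. We also do not treat eigenvectors or other kernels.

\appendix

\section{Preliminary results}\label{app_pre}

\subsection{Some linear algebra facts}
Besides the Weyl, interlacing and Hoffman--Wielandt inequalities, we use three facts. The first two are in \cite{HJ}.
\begin{itemize}
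\item (Schur) If $K\succeq0$, then $\|K\circ B\|\le\max_iK_{ii}\,\|B\|$.
\item (Ostrowski) If $B$ is symmetric and $T$ is invertible, then $\lambda_i(TBT^\top)=\tau_i\lambda_i(B)$, with $\tau_i$ between the extreme eigenvalues of $TT^\top$.
\item (Dyadic splitting) The off-diagonal part of a symmetric matrix $B$ has norm at most $\lceil\log_2n\rceil\max\|B_{IJ}\|$. The maximum is over the $O(n)$ pairs $I,J$ of sibling dyadic intervals.
\end{itemize}
The last fact holds because the blocks of one dyadic generation form a direct sum.

Let $\phi$ be a feature map into a real Hilbert space, so that
\[
k_h(x,x'):=\exp(-\upsilon|x-x'|^2/h)=\langle\phi(x),\phi(x')\rangle .
\]
The next lemma uses the expansion behind the fast Gauss transform \cite{GS}.

\begin{lemma}\label{lem_rank}
Suppose $n$ points of $\R^d$ lie in $\mathcal N$ balls of radius $\sqrt{h\log n}$. Then their affinity matrix is within $n^{-D}$ in norm of a matrix of rank at most $C_D\mathcal N(\log n)^d$.
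\end{lemma}

\begin{proof}
A derivative of $\phi$ of order $l$ in a unit direction has squared norm $(2\upsilon/h)^l(2l-1)!!\le(4\upsilon/h)^ll!$. On each ball, replace $\phi$ by its Taylor polynomial of degree $l-1$. The error is at most $((4\upsilon\log n)^l/l!)^{1/2}\le n^{-D-2}$ for $l=\lceil C\log n\rceil$. The new vectors span at most $\mathcal Nl^d$ dimensions.
\end{proof}

\subsection{Some concentration inequalities}
Let $v$ have independent components and be independent of all other variables. Write $\E_v$ for integration over $v$. Let $v^\mu$ be $v$ with its $\mu$-th component replaced by an independent copy. For a random vector $f=f(v)\in\R^n$, let $J_f$ be the matrix with columns $f(v)-f(v^\mu)$. We say that $f$ \emph{has size} $a$ if $\|J_f\|+|\E_vf|\prec a$.

\begin{lemma}\label{lem_forms}
Let $f,f'$ have sizes $a,a'$, and let the complex matrix $B$ be independent of $v$. Then
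\[
|Bf|\prec a\|B\|_F,\qquad \|\E_vff^\top\|\prec a^2,\qquad f^\top Bf'-\E_vf^\top Bf'\prec aa'\|B\|_F .
\]
\end{lemma}

\begin{proof}
The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives, for $q\ge2$,
\[
\|F-\E_vF\|_{L^q}\le C\sqrt q\,\Big\|\Big(\sum_\mu|F(v)-F(v^\mu)|^2\Big)^{1/2}\Big\|_{L^q}.
\]
Applying it to linear forms of $f$ proves the first two bounds. For $F=f^\top Bf'$, the difference $F(v)-F(v^\mu)$ equals
\[
(J_f^\top Bf')_\mu+(J_{f'}^\top B^\top f)_\mu-(J_f^\top BJ_{f'})_{\mu\mu}.
\]
By the first bound, its $\ell^2$ norm in $\mu$ is $\Op(aa'\|B\|_F)$.
\end{proof}

\begin{lemma}\label{lem_bern}
Let $X$ have independent centered columns $X_1,\dots,X_n\in\R^n$ with $|X_j|\prec a$. Let $B$ be a deterministic $n\times n$ matrix with rows $b_j^\top$. Then
\[
\|XB\|\prec a\|B\|+\max_j|b_j|\,\Big\|\sum_j\E X_jX_j^\top\Big\|^{1/2}.
\]
\end{lemma}

\begin{proof}
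Truncate at $|X_j|\le n^\delta a$ and recenter, at negligible cost. Apply the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} to $\sum_jX_jb_j^\top$. The summands have norm $O(n^\delta a\|B\|)$. The two variances are at most $\max_j|b_j|^2\|\sum_j\E X_jX_j^\top\|$ and $n^{2\delta}a^2\|B\|^2$.
\end{proof}

\subsection{Some results for Gram matrices}
For small $\epsilon>0$, let
\[
\mathcal D=\{\zeta=E+\mathrm i\eta:\ |\zeta|\ge\epsilon,\ |E|\le\epsilon^{-1},\ n^{-1+\epsilon}\le\eta\le\epsilon^{-1}\},\qquad \kappa=\min_\pm|E-\gamma_\pm| .
\]
The Stieltjes transform $m(\zeta)$ of $\mu_c$ is a root of
\[
P(x)=c\zeta x^2+(\zeta+c-1)x+1=c\zeta(x-m)(x-\widetilde m).
\]
The discriminant is $(\zeta-\gamma_-)(\zeta-\gamma_+)$. Hence, on $\mathcal D$,
\[
|m|\asymp1,\qquad|m-\widetilde m|\asymp\sqrt{\kappa+\eta},\qquad c_0\eta\le\im m\le C\sqrt{\kappa+\eta}.
\]
If $E\ge\epsilon$ lies outside $[\gamma_-,\gamma_+]$ and $\eta\le\kappa$, then $\im m\le C\eta/\sqrt\kappa$.

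We use the usual stability argument. Let $x(\zeta)$ be continuous on a vertical segment of $\mathcal D$ that reaches $\eta=\epsilon^{-1}$, with $x-m=o(1)$ there. Suppose $|P(x)|\le\Delta(\eta)$, where $\Delta=o(1)$ is continuous and nonincreasing. Then
\begin{equation}\label{eq_stab}
|x-m|\le C\min\big(\Delta/\sqrt{\kappa+\eta},\ \sqrt\Delta\big).
\end{equation}
Indeed, on the upper part of the segment where $\kappa+\eta\ge C\Delta$, continuity keeps $x$ near the root $m$. On the rest, $|m-\widetilde m|\le C\sqrt\Delta$.

Let $V$ consist of the last $p-d$ rows of $[y_1,\dots,y_n]$, and let $S=V^\top V/p=(s_{ij})$. We need the following consequences of \cite[Theorems 2.4 and 2.10]{BEKYY}. With high probability $\|S\|\le C$, and also $\lambda_N(S)\ge\frac34\gamma_-$ if $|c-1|\ge c_0$. For $\zeta\in\mathcal D$ with $\eta=\epsilon^{-1}$,
\begin{equation}\label{eq_init}
\max_{i,j}|(S-\zeta)^{-1}_{ij}-m\delta_{ij}|\prec n^{-1/2}.
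\end{equation}
We also use the elementary bound $s_{ij}-\delta_{ij}\prec n^{-1/2}$.

\section{Proof of main results in Section \ref{sec_I}}\label{app_I}

\subsection{The noise matrix}
Write $x_i=(u_i,v_i)$, where the $v_i$ are the columns of $V$. The families $(u_i)$ and $(v_i)$ are independent. For $\omega\in\{1,1/2\}$, put
\[
w_i=e^{-\omega t(s_{ii}-1)/2},\qquad D_w=\diag(w_i),\qquad \Wb^v(i,j)=e^{-t}w_iw_je^{ts_{ij}} .
\]
For $\omega=1$, this is the affinity matrix of the $v_i$. The value $\omega=1/2$ will serve for $\Ab$. Let $\kappa_0=1+t^2/(2p)$ and
\[
g(s)=\frac{e^{ts}-\kappa_0-ts}{t}=\frac t2\Big(s^2-\frac1p\Big)+\frac{t^2}6s^3+O(s^4).
\]
Then we have the exact decomposition
\begin{equation}\label{eq_H}
\begin{gathered}
\frac{\Wb^v-\varsigma I}{b}=H+\frac{\kappa_0}{t}ww^\top,\\
H=D_wSD_w+\cE,\qquad \cE_{ij}=w_iw_jg(s_{ij})-\frac\varsigma b\delta_{ij}.
\end{gathered}
\end{equation}
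Note that $\varsigma/b=g(1)+t/(2p)$ is bounded. For $i\ne j$, Taylor expansion gives
\begin{equation}\label{eq_entries}
\begin{gathered}
|w_i-1|+|H_{ii}-1|+|H_{ij}|+|\cE_{ii}|\prec n^{-1/2},\\
|\cE_{ij}|+|\E H_{ii}-1|+|\E\cE_{ii}|\prec n^{-1}.
\end{gathered}
\end{equation}
In particular $\|\cE\|_F\prec1$, and $\tr\cE\prec1$ by independence.

Let $\E_i=\E_{v_i}$. A superscript $(i)$ removes row and column $i$. Let $\hb_i$ and $e_i$ be the $i$-th columns of $H$ and $\cE$ without the $i$-th entry.

\begin{lemma}\label{lem_columns}
We have $\|H-S\|\prec n^{-1/2}$. Let $B$ be independent of $v_i$, and put $T(B)=p^{-1}\tr\big(B(H-\cE)^{(i)}\big)$. Then
\begin{align}
|B\hb_i|&\prec n^{-1/2}\|B\|_F,\label{eq_c1}\\
|\hb_i^\top B\hb_i-T(B)|&\prec n^{-1}\|B\|_F+n^{-1/2}|T(B)|,\label{eq_c2}\\
|\E_i\hb_i^\top B\hb_i-T(B)|+|\hb_i^\top Be_i|&\prec n^{-3/2}\|B\|_F.\label{eq_c3}
\end{align}
\end{lemma}

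\begin{proof}
Let $\ell=(s_{ij})_{j\ne i}$ and $f=(g(s_{ij}))_{j\ne i}$. Then $\hb_i=w_iD_w^{(i)}(\ell+f)$ and $e_i=w_iD_w^{(i)}f$. We regard $\ell$ and $f$ as functions of $v_i$. Since $\|V\|\prec n^{1/2}$, the vector $\ell$ has size $n^{-1/2}$. The matrix $J_f$ equals $\diag(g'(s_{ij}))J_\ell$ up to entries of order $\Op(n^{-2})$, and $g'(s_{ij})\prec n^{-1/2}$. Also
\[
\E_ig(s_{ij})=\frac{t(s_{jj}-1)}{2p}+\Op(n^{-3/2})\prec n^{-3/2}.
\]
So $f$ has size $n^{-1}$, and Lemma \ref{lem_forms} gives \eqref{eq_c1}.

Next we compute, for $j,k\neq i$,
\begin{align*}
\E_is_{ij}s_{ik}^2&=p^{-3}\sum_\mu\E[v_{i\mu}^3]\,v_{j\mu}v_{k\mu}^2\prec n^{-5/2}+n^{-2}\delta_{jk},\\
\E_is_{ij}s_{ik}^3&=3p^{-2}s_{jk}s_{kk}+\Op(n^{-3})\prec n^{-5/2}+n^{-2}\delta_{jk}.
\end{align*}
Since $\E_is_{ij}=0$ and $s_{ij}s_{ik}^4\prec n^{-5/2}$, this gives $\|\E_i\ell f^\top\|_F\prec n^{-3/2}$. By Lemma \ref{lem_forms}, $\|\E_iff^\top\|_F\prec n^{1/2}n^{-2}$. The same lemma bounds the fluctuations, so with $B'=D_w^{(i)}BD_w^{(i)}$,
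\[
|\ell^\top B'f|+|f^\top B'\ell|+|f^\top B'f|\prec n^{-3/2}\|B\|_F .
\]
This bounds $\hb_i^\top Be_i$, and shows that $\hb_i^\top B\hb_i=w_i^2\ell^\top B'\ell+\Op(n^{-3/2}\|B\|_F)$. As $\E_i\ell^\top B'\ell=T(B)$, we obtain \eqref{eq_c2}.

The weight $w_i^2$ is a product over the coordinates of $v_i$. Hence $\E[w_i^2v_iv_i^\top]-I$ has diagonal entries $O(n^{-1})$ and off-diagonal entries $O(n^{-2})$. Its norm is $O(n^{-1})$, so $\|\E_i[(w_i^2-1)\ell\ell^\top]\|_F\prec n^{-3/2}$. This completes \eqref{eq_c3}.

For the norm bound, take disjoint index sets $I,J$ and condition on $(v_j)_{j\in J}$. The vectors $(g(s_{ij}))_{j\in J}$, $i\in I$, are independent. Their norms are $\Op(n^{-1/2})$, their means have norm $\Op(n^{-1})$, and their covariances have norm $\Op(n^{-2})$. Lemma \ref{lem_bern} gives $\|\cE_{JI}\|\prec n^{-1/2}$. Dyadic splitting and \eqref{eq_entries} now give $\|H-S\|\prec n^{-1/2}$.
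\end{proof}

\subsection{Local law for the noise matrix}
Let $G=(H-\zeta)^{-1}$ and $m_n=n^{-1}\tr G$. The resolvents of minors are denoted by $G^{(i)}$, $G^{(ij)}$, and so on.

\begin{proposition}\label{prop_local}
On $\mathcal D$ we have $|m_n-m|\prec(n\eta)^{-1}$. Moreover,
\begin{equation}\label{eq_rigH}
|\lambda_i(H)-\gamma_i|\prec n^{-2/3}\min(i,N+1-i)^{-1/3}
\end{equation}
for $i\le(1-\epsilon)N$, and for all $i\le N$ if $|c-1|\ge\epsilon$. For real $x=\gamma_++\kappa$ with $\kappa\ge n^{-2/3+\epsilon}$,
\begin{equation}\label{eq_real}
|m_n(x)-m(x)|+n^{-1}\|G(x)\|_F\prec n^{-1/2}(1+\kappa^{-1/4})/x .
\end{equation}
\end{proposition}

\begin{proof}
Step 1 contains the estimate specific to the kernel. The remaining steps follow \cite{PY,EKYY,BEKYY}. Put
\begin{gather*}
\Lambda=\max_{i,j}|G_{ij}-m\delta_{ij}|,\qquad\Lambda_o=\max_{i\ne j}|G_{ij}|,\qquad\Theta=|m_n-m|,\\
\Psi^2=\frac{\im m+\Theta}{n\eta},\qquad Q_i=1-\E_i,\qquad Z_i=Q_i(1/G_{ii}).
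\end{gather*}
Note that $\Psi\ge c_0n^{-1/2}$. For $k,l\ne j$ we have
\begin{equation}\label{eq_minor}
G_{kl}-G^{(j)}_{kl}=\frac{G_{kj}G_{jl}}{G_{jj}},\qquad
\frac1{G_{kk}}-\frac1{G^{(j)}_{kk}}=-\frac{G_{kj}G_{jk}}{G_{kk}G_{kk}^{(j)}G_{jj}} .
\end{equation}

\emph{Step 1: the self-consistent equation.} We work on the event $\{\Lambda\le2n^{-\epsilon/10}\}$, where $|G_{ii}|\asymp1$. The identity $\|G\|_F^2=n\im m_n/\eta$ and \eqref{eq_minor} give
\[
\|G^{(i)}\|_F+\|G^{(ij)}\|_F\le Cn(\Psi+\Lambda_o^2).
\]
Apply \eqref{eq_c1} twice in the formula $G_{ij}=-G_{ii}G_{jj}^{(i)}(H_{ij}-\hb_i^\top G^{(ij)}\hb_j)$. This gives $\Lambda_o\prec\Psi+\Lambda_o^2$, and hence $\Lambda_o\prec\Psi$.

Let $T_i=T(G^{(i)})$ and $X_i=p^{-1}\tr(G^{(i)}\cE^{(i)})$. Since $G^{(i)}H^{(i)}=I+\zeta G^{(i)}$,
\[
T_i=c(1+\zeta m_n)-X_i+\Op(\Psi^2).
\]
The Cauchy--Schwarz inequality gives $X_i\prec\Psi$. Schur's formula reads $1/G_{ii}=H_{ii}-\zeta-\hb_i^\top G^{(i)}\hb_i$. By \eqref{eq_entries}, \eqref{eq_c2} and \eqref{eq_c3},
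\[
1/G_{ii}=1-\zeta-T_i+\Op(\Psi),\qquad\E_i(1/G_{ii})=1-\zeta-T_i+\Op(\Psi^2).
\]
Thus $Z_i\prec\Psi$ and $G_{ii}-m_n\prec\Psi$.

We can now improve the bound on $X_i$. For $k\ne j$ we have $G^{(i)}_{jk}=-G^{(i)}_{jj}(\hb_j^\top G^{(ij)})_k$. Using \eqref{eq_c3} and $\tr\cE\prec1$, we find
\begin{align*}
X_i&=\frac1p\sum_{j\ne i}G^{(i)}_{jj}\big(\cE_{jj}-\hb_j^\top G^{(ij)}e_j\big)\\
&=\frac{m_n}p\tr\cE^{(i)}+\Op(n^{-1/2}\Psi)\prec\Psi^2 .
\end{align*}
Therefore $1/G_{ii}=1-\zeta-c(1+\zeta m_n)+Z_i+\Op(\Psi^2)$. The average of the left side over $i$ is $1/m_n+\Op(\Psi^2)$. We conclude that
\begin{equation}\label{eq_self}
P(m_n)=\frac{m_n}n\sum_iZ_i+\Op(\Psi^2),\qquad\Lambda\le\Theta+\Op(\Psi).
\end{equation}

\emph{Step 2: continuity.} At $\eta=\epsilon^{-1}$, Lemma \ref{lem_columns} and \eqref{eq_init} give $\Lambda\prec n^{-1/2}$. All quantities have polynomial Lipschitz constants in $\zeta$, so a net makes the estimates simultaneous on $\mathcal D$. With high probability, $\Lambda\le n^{-\epsilon/10}$ therefore implies $|P(m_n)|\le n^{-\epsilon/3}$ and $\Lambda\le\Theta+n^{-\epsilon/3}$. Descend along a vertical line. As long as $\Lambda\le n^{-\epsilon/10}$, \eqref{eq_stab} improves this to $\Lambda\le Cn^{-\epsilon/6}$. By continuity, the event of Step 1 holds on all of $\mathcal D$ with high probability.

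\emph{Step 3: fluctuation averaging.} Suppose $\Psi\prec\Upsilon$ for a deterministic $c_0n^{-1/2}\le\Upsilon\le n^{-\epsilon/4}$. We claim that $n^{-1}\sum_iZ_i\prec\Upsilon^2$.

For an expression $F$ in resolvent entries, let $\nabla_jF=F-F^{(j)}$. Then $Q_jF=Q_j\nabla_jF$. By \eqref{eq_minor} and the product rule, the first difference applied to $1/G_{ii}$ creates two off-diagonal factors. Each further difference with a new index creates at least one more. Hence, for a set $U\not\ni i$ of bounded size,
\[
\Big(\prod_{j\in U}Q_j\Big)Z_i\prec\Upsilon^{1+|U|}.
\]
Expand $\E|\sum_iZ_i|^{2q}$, and consider a term in which exactly $s$ indices occur once. In each factor, insert $1=\E_j+Q_j$ for each of these indices $j$. A resulting term has zero expectation unless each such $Q_j$ also acts on a factor other than the one indexed by $j$. The original term is thus $\Op(\Upsilon^{2q+s})$. There are $O(n^{q+s/2})$ such terms, and $n^{-q+s/2}\Upsilon^{2q+s}\le C\Upsilon^{4q}$. Markov's inequality proves the claim.

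\emph{Step 4: iteration.} Suppose $\Theta\prec(n\eta)^{-\sigma}$ with $0\le\sigma\le1$, which is true for $\sigma=0$. Then \eqref{eq_self} and Step 3 give
\begin{equation}\label{eq_strong}
P(m_n)\prec\frac{\im m+(n\eta)^{-\sigma}}{n\eta}.
\end{equation}
Use \eqref{eq_stab} with $\Delta=n^\delta(\sqrt{\kappa+\eta}+(n\eta)^{-\sigma})/(n\eta)$. This replaces $\sigma$ by $(1+\sigma)/2$. Iterating proves $\Theta\prec(n\eta)^{-1}$.

\emph{Step 5: rigidity.} Let $E\ge\epsilon$ lie outside $[\gamma_-,\gamma_+]$, with $n^{-2/3+4\delta}\le\kappa\le C$. Take $\eta=n^{-1/2-\delta}\kappa^{1/4}$. Then
\[
n\eta\sqrt\kappa\ge n^{2\delta},\qquad\im m\le Cn^{-2\delta}(n\eta)^{-1}.
\]
In particular $|m_n-\widetilde m|\ge c_0\sqrt\kappa$ with high probability. So \eqref{eq_strong} with $\sigma=1$ gives $\im m_n\prec n^{-2\delta}(n\eta)^{-1}$. This excludes eigenvalues within $\eta$ of $E$. Since $\|H\|\le C$, every eigenvalue above $\epsilon$ is within $\Op(n^{-2/3})$ of $[\gamma_-,\gamma_+]$. If $c$ is bounded away from $1$, this includes $\lambda_N(H)$, by the lower bound on $\lambda_N(S)$.

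The Helffer--Sj\"ostrand formula gives the following deterministic implication; see \cite[Chapter 11]{EY} and \cite{BEKYY}. If $\|H\|\le(2\epsilon)^{-1}$ and $\Theta\le n^\epsilon(n\eta)^{-1}$ on $\mathcal D$, then
\[
\big|\#\{i:\lambda_i(H)\ge E\}-n\mu_c([E,\infty))\big|\le Cn^{2\epsilon},\qquad E\ge2\epsilon .
\]
The parameter $\epsilon$ of $\mathcal D$ is arbitrary. The square-root behavior of $\mu_c$ at its soft edges now yields \eqref{eq_rigH}.

\emph{Step 6: real arguments.} For $\kappa\le C$, take $\eta=n^{-1/2}\kappa^{1/4}$ and $\zeta=x+\mathrm i\eta$. With high probability the spectrum is at distance at least $\eta$ from $x$. Hence
\[
|m_n(x)-m_n(\zeta)|\le2\im m_n(\zeta),\qquad\|G(x)\|_F^2\le2n\im m_n(\zeta)/\eta .
\]
The first inequality also holds for $m$. Since $\im m(\zeta)+\Theta(\zeta)\prec n^{-1/2}\kappa^{-1/4}$, we get \eqref{eq_real}. On a large fixed circle, the local law and Lipschitz continuity give $m_n-m\prec n^{-1/2}$. For larger $x$, apply the maximum principle to $\zeta(m_n-m)$ outside this circle, and use $\|G(x)\|\le2/x$.
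\end{proof}

\subsection{Reduction to a finite-rank deformation}
Let
\[
\cK_{ij}=\exp(2\upsilon u_i^\top u_j/h)=\sum_k\psi_k(u_i)\psi_k(u_j).
\]
With $\omega=1$ and $D_u=\diag(e^{-\upsilon|u_i|^2/h})$, we have
\begin{equation}\label{eq_factor}
\Wb=D_u(\cK\circ\Wb^v)D_u,\qquad\|D_u-I\|\prec\beta .
\end{equation}
The matrix $\cK-\one\one^\top$ is positive semidefinite with diagonal entries $\Op(\beta)$. By Schur's inequality and \eqref{eq_H}, in operator norm,
\[
(\cK\circ\Wb^v-\varsigma I)/b=H+(\kappa_0/t)D_w\cK D_w+\Op(\beta).
\]
In the second term, the degrees $|k|>L$ contribute $\Op(n\beta^{L+1}/t)=\Op(\beta)$. The vector $(\E\psi_k(u_1))_{0<|k|\le L}$ has norm $O(\beta)$, because $\E u_1=0$. Centering these features is thus a linear change of $(\psi_k)_{|k|\le L}$ whose singular values are $1+O(\beta)$. Also $\kappa_0=1+O(\beta)$.

Let $R$ be the rank of \eqref{eq_theta}. Diagonalizing that matrix gives polynomials $\chi_1,\dots,\chi_R$ such that the $\chi_j(u_1)$ are centered and orthonormal. They are polynomials of degree at most $L$ in $\xi_1$ and the first $d$ entries of $y_1$. These form a fixed finite-dimensional space of random variables, so all moments of $\chi_j(u_1)$ are bounded. Put
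\begin{gather*}
U_{ij}=n^{-1/2}w_i\chi_j(u_i),\qquad\boldsymbol\theta=\diag(\theta_1,\dots,\theta_R),\\
M_\tau=H+\tau t^{-1}ww^\top+\tau U\boldsymbol\theta U^\top .
\end{gather*}
By the preceding estimates and Ostrowski's theorem,
\begin{equation}\label{eq_reduce}
\hl_i=a_i+\Op\big(\beta(1+|a_i|)\big)\quad\text{for some}\quad\lambda_i(M_{1-C\beta})\le a_i\le\lambda_i(M_{1+C\beta}).
\end{equation}

\subsection{Proof of Theorem \ref{thm_out}}
We have $|w|^2=n+\Op(t)$ and $\theta_1\le C\beta n/t$. Since $t/n\asymp h^{-1}\le C\beta$, the claim on $\hl_1$ follows from \eqref{eq_reduce} and Weyl's inequality.

The function $\rho$ is Lipschitz, so the factor $\tau=1\pm C\beta$ costs at most the last term of \eqref{eq_out}. The argument is the same for each such $\tau$, and we write it for $M=M_1$.

Let $x=\rho(\vartheta)$, where $s=\vartheta-\theta_*\ge n^{-1/3+\delta}$ and $x\le n/(4t)$. From $P(m)=0$ and the definition of $\rho$,
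\[
m(x)=-1/\vartheta,\qquad\kappa=x-\gamma_+=s^2/(s+\sqrt c),\qquad\rho'(\vartheta)\asymp s/(1+s).
\]
Put $M^0=H+t^{-1}ww^\top$ and $\cR=(x-M^0)^{-1}$. With high probability, the top eigenvalue of $M^0$ exceeds $2x$. The others interlace with those of $H$ and lie below $x$. Hence
\[
|\tr\cR+nm_n(x)|\le C/\kappa,\qquad\|\cR\|_F\le\|G(x)\|_F+1/x,\qquad\tr|\cR|\prec n/x .
\]
The $u_i$ are independent of $\cR$ and $w$. As a function of $(u_1,\dots,u_n)$, the vector $(\chi_j(u_i))_i$ has size $1$. Lemma \ref{lem_forms}, \eqref{eq_real} and $w_i-1\prec n^{-1/2}$ therefore give
\begin{equation}\label{eq_URU}
U^\top\cR U=\vartheta^{-1}\big(I+\Op(\mathsf e(s))\big),\qquad\mathsf e(s)=n^{-1/2}(1+s^{-1/2}).
\end{equation}
Compute the inertia of $\left(\begin{smallmatrix}x-M^0&U\\U^\top&\boldsymbol\theta^{-1}\end{smallmatrix}\right)$ through its two Schur complements. This gives
\begin{equation}\label{eq_inertia}
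\#\{i:\lambda_i(M)>x\}=1+\#\{i:\lambda_i(U^\top\cR U-\boldsymbol\theta^{-1})>0\}.
\end{equation}

Suppose $s_j\ge n^{-1/3+2\delta}$. Take $\vartheta_\pm=\theta_j(1\pm n^\delta\mathsf e(s_j))$, so that $|\vartheta_\pm-\theta_j|=o(s_j)$. By \eqref{eq_URU} and \eqref{eq_inertia}, with high probability $\rho(\vartheta_-)<\lambda_{j+1}(M)\le\rho(\vartheta_+)$. This interval contains $\rho(\theta_j)$ and has length $O(n^{\delta-1/2}(\sqrt{s_j}+s_j))$.

Suppose $s_j<n^{-1/3+2\delta}$. Taking $\vartheta=\theta_*+2n^{-1/3+2\delta}$ gives
\[
\lambda_{j+1}(H)\le\lambda_{j+1}(M)\le\gamma_++Cn^{-2/3+4\delta}.
\]
The lower bound is $\gamma_++\Op(n^{-2/3})$ by \eqref{eq_rigH}. Since $\delta$ is arbitrary, \eqref{eq_out} follows.\qed

\subsection{Proof of Theorem \ref{thm_bulk}}
For $r<i\le R+1$, apply Theorem \ref{thm_out} with $s_{i-1}=0$. For $i>R+1$, interlacing gives
\[
\lambda_i(H)\le\lambda_i(M_\tau)\le\lambda_{i-R-1}(H).
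\]
Also $\lambda_i(H)\prec n^{-1/2}$ for $i>N$, because $S$ has rank at most $N$. Parts (1) and (2) now follow from \eqref{eq_rigH} and \eqref{eq_reduce}.

For part (3), let $K=D_u\cK D_u$ be the affinity matrix of the $u_i$. By \eqref{eq_H},
\begin{equation}\label{eq_exact}
(\Wb-\varsigma I)/b=K\circ H+(\kappa_0/t)D_wKD_w .
\end{equation}
Truncate $\cK$ at a large fixed degree. With high probability, the last term is then within $n^{-1}$ of a matrix of bounded rank $R'$. Hence $\hl_{i+R'}\le\lambda_i(K\circ H)+n^{-1}$.

We have $1-K_{ij}\asymp1-K_{ij}^2\asymp|u_i-u_j|^2/h$ with high probability, and $\sum_{i\ne j}H_{ij}^2=(c+o(1))n$ in probability. For $q=1,2$, the sum $\lambda^{-q}\sum_{i\ne j}H_{ij}^2|u_i-u_j|^{2q}$ has, given $V$, mean of order $n$ and variance $\Op(n)$. Thus, with probability tending to one,
\[
\tr H^2-\tr(K\circ H)^2\ge c_0\beta n,\qquad\|H-K\circ H\|_F^2\le C\beta^2n .
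\]
Put $\delta_i=\lambda_i(H)-\lambda_i(K\circ H)$. The Hoffman--Wielandt inequality gives $\sum_i\delta_i^2\le C\beta^2n$. The first bound gives $\sum_i\lambda_i(H)\delta_i\ge c_0\beta n/2$.

By Cauchy--Schwarz, the indices $i>N$ contribute $o(\beta n)$ to this sum. The indices $i\le N$ outside $[\epsilon'N,(1-\epsilon')N]$ contribute at most $C\sqrt{\epsilon'}\beta n$. For small $\epsilon'$, some $i\in[\epsilon'N,(1-\epsilon')N]$ therefore has $\delta_i\ge c_0'\beta$, since $0<\lambda_i(H)\le C$ there. By \eqref{eq_rigH},
\[
\hl_{i+R'}\le\gamma_{i+R'}-c_0'\beta+\Op(n^{-1}),
\]
which proves (3).\qed

\subsection{Proofs of Corollaries \ref{cor_count} and \ref{cor_lowA}}
\begin{proof}[Proof of Corollary \ref{cor_count}]
The matrix \eqref{eq_theta} equals $(n/t)\mathsf D\Gamma\mathsf D$. Here $\mathsf D$ is diagonal with $\mathsf D_{kk}^2=\prod_l(2\upsilon\lambda_l/p)^{k_l}/k_l!$, and $\Gamma$ is the covariance matrix of the nonconstant monomials in $(\xi_{1l}+\lambda_l^{-1/2}y_{1l})_{l\le d}$. Conditioning on $y_1$ shows that $\Gamma$ is positive definite for every value of $(\lambda_l^{-1/2})_l$, including zero. By compactness it is uniformly so. Ostrowski's theorem gives (1).

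For $d=1$, consecutive entries of $\mathsf D$ have ratio $o(1)$. So $\theta_1\cdots\theta_k$ is asymptotic to the sum of the principal $k\times k$ minors of \eqref{eq_theta}, and hence to the leading one. The case $k=1$ gives the claim for $\alpha=0$. For $\alpha>0$, the ratio of the $k$-th and $(k-1)$-th leading minors of $\Gamma$ tends to $\E\pi_k(\xi)^2$. This gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_lowA}]
By Taylor expansion and independence,
\[
\sum_je^{t(s_{ij}-(s_{jj}-1)/2)}=n+t\sum_{j\ne i}\Big(s_{ij}-\frac{s_{jj}-1}2\Big)+\Op(t)=n+\Op(t).
\]
Since $K_{ij}=1+\Op(\beta)$, this gives $\Db(i,i)=ne^{-t}e^{-t(s_{ii}-1)/2}(1+\Op(\beta))$. The matrix $ne^{-t}\Db^{-1/2}\Wb\Db^{-1/2}$ is similar to $ne^{-t}\Ab$. It has the form \eqref{eq_factor} with $\omega=1/2$ and another diagonal factor $I+\Op(\beta)$. The proofs above apply unchanged.
\end{proof}

\section{Proof of the results in Section \ref{sec_II}}\label{app_II}

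\subsection{Gram matrices of independent vectors}

\begin{proposition}\label{prop_gram}
Let $\varphi_1,\dots,\varphi_n$ be independent vectors in a real Hilbert space, with $|\varphi_i|\le C$. Put $\bar\varphi_i=\E\varphi_i$ and $\nu_i=\varphi_i-\bar\varphi_i$. Suppose that, for deterministic $n^{-C}\le\varrho\le C$ and $0\le\sigma\le C$,
\begin{enumerate}
\item[(a)] $\|\sum_i\E\,\nu_i\otimes\nu_i\|\prec\varrho^2$;
\item[(b)] $\sum_j\langle\bar\varphi_j,\nu_i\rangle^2+\sum_{j\ne i}\langle\nu_j,\nu_i\rangle^2\prec\varrho^2$;
\item[(c)] $|\nu_i|^2-\sigma\prec\varrho$.
\end{enumerate}
Then the Gram matrices $\mathsf G$ of $(\varphi_i)$ and $\bar{\mathsf G}$ of $(\bar\varphi_i)$ satisfy
\[
\max_i|\lambda_i(\mathsf G)-\lambda_i(\bar{\mathsf G})-\sigma|\prec\varrho .
\]
\end{proposition}

\begin{proof}
Let $\Phi$ and $\mathsf N$ be the operators with columns $\bar\varphi_i$ and $\nu_i$, and let $F=\Phi^*\mathsf N$. Then
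\[
\mathsf G=\bar{\mathsf G}+F+F^\top+\mathsf N^*\mathsf N .
\]
For disjoint $I,J$, condition on $(\nu_i)_{i\in I}$. Lemma \ref{lem_bern} with (a) and (b) gives $\|(\mathsf N^*\mathsf N)_{IJ}\|\prec\varrho(1+\|\mathsf N\|)$. Dyadic splitting and (c) give the same bound for $\|\mathsf N^*\mathsf N-\sigma I\|$. It follows that $\|\mathsf N\|\prec1$, and then that $\|\mathsf N^*\mathsf N-\sigma I\|\prec\varrho$.

It remains to handle $F$, whose norm may be much larger than $\varrho$. Fix $i$, and put
\[
a=\lambda_i(\bar{\mathsf G}),\qquad\delta=n^\epsilon\varrho,\qquad\cR=(|\bar{\mathsf G}-a|+\delta)^{-1},
\]
where the absolute value is taken in the sense of functional calculus. For $x\ge0$,
\[
\frac{x}{|x-a|+\delta}\le\frac{a+\delta}\delta,\qquad\frac{a+\delta}{|x-a|+\delta}\le1+\frac x\delta .
\]
Since $\bar{\mathsf G}_{jj}\le C$, these inequalities imply
\[
\|\cR\bar{\mathsf G}\|\,\max_j\cR_{jj}\le\delta^{-1}+C\delta^{-2}.
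\]
The columns $F_j$ of $F$ are independent and centered. By (b), $|F_j|\prec\varrho$. By (a), $\sum_j\E F_jF_j^\top\preceq\Op(\varrho^2)\bar{\mathsf G}$. Apply Lemma \ref{lem_bern} with $X=\cR^{1/2}F$ and $B=\cR^{1/2}$ to get
\[
\|\cR^{1/2}F\cR^{1/2}\|\prec\varrho/\delta+\varrho(\delta^{-1}+\delta^{-2})^{1/2}\le Cn^{-\epsilon/2}.
\]
Hence, with high probability,
\[
\bar{\mathsf G}-|\bar{\mathsf G}-a|-\delta\ \preceq\ \bar{\mathsf G}+F+F^\top\ \preceq\ \bar{\mathsf G}+|\bar{\mathsf G}-a|+\delta .
\]
Both functions $x\mapsto x\pm|x-a|$ are nondecreasing. So the $i$-th eigenvalues of the outer matrices are $a-\delta$ and $a+\delta$. A union bound over $i$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_general}}
Let $\mathsf w_{ij}=\Wb_1(i,j)+n^{-2}$. Since $\Wb_1\succeq0$ has unit diagonal,
\begin{equation}\label{eq_w}
\|\mathsf w\|\le2\|\Wb_1\|,\qquad\sum_j\mathsf w_{ij}^2\le C(\Wb_1^2)(i,i)\le C\|\Wb_1\| .
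\end{equation}
Let $y,y'$ be independent noise vectors. We claim that, for all $i,j$,
\begin{align}
k_h(z_i+y,z_j+y')&=e^{-t}\Wb_1(i,j)+\Op(h^{-1/2}\mathsf w_{ij}),\label{eq_E1}\\
\E\,k_h(z_i+y,z_j+y')&=e^{-t}\Wb_1(i,j)+\Op(h^{-1}\mathsf w_{ij}).\label{eq_E2}
\end{align}
Suppose $|z_i-z_j|>\sqrt h\log n$. With high probability $|y-y'|\le C\sqrt p$, and both kernels are smaller than every power of $n$. Otherwise, the left side of \eqref{eq_E1} equals $e^{-t}\Wb_1(i,j)e^{-X}$, where
\[
X=\frac\upsilon h\big(2(z_i-z_j)^\top(y-y')+|y-y'|^2-2p\big)\prec h^{-1/2},\qquad\E X=0 .
\]
Expanding the exponential proves both claims. Exceptional events are negligible because $k_h\le1$. By \eqref{eq_E1} and \eqref{eq_w}, $\|\Wb-\Wb_a\|\prec h^{-1/2}\|\Wb_1\|$.

We apply Proposition \ref{prop_gram} with $\varphi_i=\phi(x_i)$, $\varrho^2=\|\Wb_1\|/h$ and $\sigma=1-e^{-t}$. Take partial expectations in \eqref{eq_E1}. This shows that each inner product in (b) is $\Op(h^{-1/2}\mathsf w_{ij})$, so (b) follows from \eqref{eq_w}. It also gives
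\[
|\nu_i|^2=1-2\langle\varphi_i,\bar\varphi_i\rangle+|\bar\varphi_i|^2=1-e^{-t}+\Op(h^{-1/2}),
\]
which is (c). By \eqref{eq_E2}, $\|\bar{\mathsf G}-e^{-t}\Wb_1\|\prec\varrho^2\le C\varrho$.

To prove (a), let $\mathcal J$ be the $np\times np$ Gram matrix of the vectors $\phi(x_i)-\phi(x_i^\mu)$, where the $\mu$-th noise coordinate is resampled. For every unit vector $f$, the Efron--Stein inequality gives $\sum_i\E\langle f,\nu_i\rangle^2\le\E\|\mathcal J\|$. The entry $((i,\mu),(j,\mu'))$ of $\mathcal J$ is the integral of
\[
\partial_{x_\mu}\partial_{x'_{\mu'}}k_h=k_h(x,x')\Big(\frac{2\upsilon}h\delta_{\mu\mu'}-\frac{4\upsilon^2}{h^2}(x-x')_\mu(x-x')_{\mu'}\Big)
\]
over two segments starting at $x_i$ and $x_j$. With high probability all these segments have length at most $\log n$. Let $k^*_{ij}$ be the supremum of $k_h(x,x')$ over $|x-x_i|,|x'-x_j|\le\log n$, and let $q_\mu=1+|(x_i-x_j)_\mu|$. Up to logarithms, the block $\mathcal J_{ij}$ is dominated entrywise by $k_{ij}^*(h^{-1}I+h^{-2}qq^\top)$. Therefore
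\[
\|\mathcal J_{ij}\|\prec h^{-1}k^*_{ij}\big(1+|x_i-x_j|^2/h\big)\prec h^{-1}\mathsf w_{ij},
\]
by the same two cases as for \eqref{eq_E1}. The norm of a block matrix is at most the norm of the matrix of its block norms. So $\|\mathcal J\|\prec\|\mathsf w\|/h\le2\varrho^2$. This proves (a), and hence \eqref{eq_general}.\qed

\subsection{Proof of Corollary \ref{cor_generalA}}
By \eqref{eq_E1}, $\Wb(i,j)-\Wb_a(i,j)\prec h^{-1/2}(\Wb_a(i,j)+n^{-2})$. Hence $\Db(i,i)=\Db_a(i,i)(1+\Op(h^{-1/2}))$. The matrix $\Db_a^{-1/2}\Wb_a\Db_a^{-1/2}$ has nonnegative entries and norm one. Entrywise domination shows that it is within $\Op(h^{-1/2})$ of $\Db^{-1/2}\Wb\Db^{-1/2}$ in norm. This proves the first claim.

For the second, keep $\varphi_i,\bar\varphi_i,\nu_i$ as above. Put
\[
\varrho^2=n/h\asymp t,\qquad d_i=e^{-t}\Db_1(i,i)/n\asymp1,\qquad\varepsilon_i=\frac1{nd_i}\sum_j\langle\varphi_i,\bar\varphi_j\rangle-1 .
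\]
The variable $\varepsilon_i$ is a bounded function of $x_i$. By \eqref{eq_E1} and \eqref{eq_E2}, $\varepsilon_i\prec h^{-1/2}$ and $\E\varepsilon_i\prec h^{-1}$. Given $x_i$, the terms $\langle\varphi_i,\nu_j\rangle$ with $j\ne i$ are independent, centered and $\Op(h^{-1/2})$. The term $j=i$ is $\Op(t+h^{-1/2})$. So $\Db(i,i)=nd_i(1+\varepsilon_i)+\Op(\varrho)$, and
\begin{equation}\label{eq_deg}
(n/\Db(i,i))^{1/2}=d_i^{-1/2}(1-\varepsilon_i/2)\big(1+\Op(\varrho/n)\big).
\end{equation}

Consider the independent vectors $\varphi_i'=d_i^{-1/2}(1-\varepsilon_i/2)\varphi_i$. The bound on $\mathcal J_{ii}$ gives $\|\E\,\nu_i\otimes\nu_i\|\prec h^{-1}$, so $|\E\varepsilon_i\nu_i|\prec h^{-1}$. Hence, in Hilbert norm,
\[
\E\varphi_i'=d_i^{-1/2}\bar\varphi_i+\Op(h^{-1}),\qquad\varphi_i'-\E\varphi_i'=d_i^{-1/2}\nu_i+\Op(h^{-1/2}).
\]
Thus (a)--(c) hold for $(\varphi_i')$ with this $\varrho$ and $\sigma=0$. By \eqref{eq_E2}, the Gram matrix of the means is within $\Op(n/h)$ of $n\Db_1^{-1/2}\Wb_1\Db_1^{-1/2}$. Proposition \ref{prop_gram}, \eqref{eq_deg} and Ostrowski's theorem give $n|\lambda_i(\Ab)-\lambda_i(\Ab_1)|\prec\varrho$.\qed

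\subsection{Proof of Theorem \ref{thm_laws}}
Let $\sigma=1$ in case (1) and $\sigma=\beta^{-d_0/4}$ in case (2), so that $n\sigma^2\ge n^\epsilon$. The identity \eqref{eq_exact} and Lemma \ref{lem_columns} hold for every $\beta$. With probability tending to one, the $u_i$ lie in $O(\sigma^{-2})$ balls of radius $\sqrt{h\log n}$. By Lemma \ref{lem_rank}, the last term of \eqref{eq_exact} is then within $n^{-1}$ of a matrix of rank $o(n)$.

Schur's inequality gives $\|K\circ(H-S)\|\prec n^{-1/2}$. The kernel is $Ch^{-1/2}$-Lipschitz, so $K_{ij}-\Wb_1(i,j)\prec h^{-1/2}$ and $n^{-1}\|(K-\Wb_1)\circ S\|_F^2\prec n^{-1}$. It therefore suffices to study $\Wb_1\circ S$ in case (1), and $\sigma^{-1}$ times its off-diagonal part in case (2). Replacing one sample changes these matrices by rank at most two. By McDiarmid's inequality, we only need the moments of the expected ESD.

Suppose the indices $i_1,\dots,i_k$ coincide according to a partition $\pi$, and put $q=|\pi|-1$. The classical MP computation \cite[Chapter 3]{BS} gives
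\begin{equation}\label{eq_nc}
\E\prod_{l=1}^ks_{i_li_{l+1}}=p^{-q}\big(\mathbf 1_{\{\pi\in NC(k)\}}+O(p^{-1})\big).
\end{equation}
Indeed, each entry of $V$ must occur at least twice, which allows at most $k-q$ distinct row indices. Equality requires a doubly traversed tree. There is one such pattern if $\pi$ is noncrossing, and none otherwise.

There are $n^{q+1}(1+o(1))$ index tuples of type $\pi$, and $\Wb_1$ is independent of $S$. Dominated convergence now gives the moments in (1). They are at most the MP moments, so they determine a compactly supported law.

In case (2), only partitions with $\pi(l)\ne\pi(l+1)$ for all $l$ occur. H\"older's inequality then also bounds the left side of \eqref{eq_nc} by $Cp^{-k/2}$. We have $\sup_x\E e^{-\upsilon\beta|x-\xi|^2}\le C\sigma^2$. Keeping only a spanning tree of the graph induced on the blocks, we get
\[
\E\prod_l\Wb_1(i_l,i_{l+1})\le C\sigma^{2q}.
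\]
The contribution of $\pi$ to the $k$-th moment is thus at most
\[
C\min\big((n\sigma^2)^{q-k/2},\ \sigma^{2q-k}\big).
\]
It vanishes in the limit unless $k=2q$ and, by \eqref{eq_nc}, $\pi$ is noncrossing.

For such $\pi$, the induced multigraph is a tree of $k-q=q$ cycles. It has $2q$ edges and no loops, so every cycle has length two. These partitions correspond to rooted plane trees with $q$ edges, which are counted by the Catalan number $\mathrm{Cat}_q$. For each tree, rescale the differences along its edges by $\sqrt\beta$, in local coordinates. Dominated convergence gives
\[
\sigma^{-2q}\,\E\prod_{\text{edges }\{i,j\}}e^{-2\upsilon\beta|\xi_i-\xi_j|^2}\longrightarrow(\pi/2\upsilon)^{qd_0/2}\,\E\,\mathsf p(\xi)^q .
\]
So the odd moments tend to zero, and the moment of order $2q$ tends to
\[
\mathrm{Cat}_q\,\E\big(c_\infty(\pi/2\upsilon)^{d_0/2}\mathsf p(\xi)\big)^q .
\]
These are the moments of the stated compactly supported law.\qed

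\begin{thebibliography}{99}

\bibitem{AR} A.~A. Amini and Z.~S. Razaee. Concentration of kernel matrices with application to kernel spectral clustering. \emph{Ann. Statist.}, 49, 2021.

\bibitem{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, second edition, 2010.

\bibitem{BBP} J.~Baik, G.~Ben Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33, 2005.

\bibitem{BU} S.~Barthelm\'e and K.~Usevich. Spectral properties of kernel matrices in the flat limit. \emph{SIAM J. Matrix Anal. Appl.}, 42, 2021.

\bibitem{BGM} F.~Benaych-Georges, A.~Guionnet, and M.~Ma\"ida. Fluctuations of the extreme eigenvalues of finite rank deformations of random matrices. \emph{Electron. J. Probab.}, 16, 2011.

\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.}, 19, 2014.

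\bibitem{BKYY} A.~Bloemendal, A.~Knowles, H.-T. Yau, and J.~Yin. On the principal components of sample covariance matrices. \emph{Probab. Theory Related Fields}, 164, 2016.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.}, 33, 2005.

\bibitem{CB} R.~Couillet and F.~Benaych-Georges. Kernel spectral clustering of large dimensional data. \emph{Electron. J. Stat.}, 10, 2016.

\bibitem{DM} X.~Ding and R.~Ma. Learning low-dimensional nonlinear structures from high-dimensional noisy data: an integral operator approach. arXiv:2203.00126.

\bibitem{DW1} X.~Ding and H.-T. Wu. On the spectral property of kernel-based sensor fusion algorithms of high dimensional data. arXiv:1909.11734.

\bibitem{DW} X.~Ding and H.-T. Wu. Impact of signal-to-noise ratio and bandwidth on graph Laplacian spectrum from high-dimensional noisy point cloud. arXiv:2011.10725.

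\bibitem{EK1} N.~El Karoui. The spectrum of kernel random matrices. \emph{Ann. Statist.}, 38, 2010.

\bibitem{EK2} N.~El Karoui. On information plus noise kernel random matrices. \emph{Ann. Statist.}, 38, 2010.

\bibitem{EKW} N.~El Karoui and H.-T. Wu. Graph connection Laplacian methods can be made robust to noise. \emph{Ann. Statist.}, 44, 2016.

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin. The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.}, 18, 2013.

\bibitem{EY} L.~Erd\H{o}s and H.-T. Yau. \emph{A Dynamical Approach to Random Matrix Theory}. American Mathematical Society, 2017.

\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette, and Z.~Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.

\bibitem{GS} L.~Greengard and J.~Strain. The fast Gauss transform. \emph{SIAM J. Sci. Statist. Comput.}, 12, 1991.

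\bibitem{GKKMZ} A.~Guionnet, J.~Ko, F.~Krzakala, P.~Mergny, and L.~Zdeborov\'a. Spectral phase transitions in non-linear Wigner spiked models. Preprint, 2023.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis} and \emph{Topics in Matrix Analysis}. Cambridge University Press, 1985 and 1991.

\bibitem{LPZZ} Z.~Lin, G.~Pan, Z.~Zhang, and Y.~Zhou. Multi-kernel spectral clustering: entrywise eigenvector perturbation bounds and exact recovery. arXiv:2608.08704.

\bibitem{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem{MLHD} B.~Moniri, D.~Lee, H.~Hassani, and E.~Dobriban. A theory of non-linear feature learning with one gradient step in two-layer neural networks. In \emph{ICML}, 2024.

\bibitem{OVW} S.~O'Rourke, V.~Vu, and K.~Wang. Random perturbation of low rank matrices: improving classical bounds. \emph{Linear Algebra Appl.}, 540, 2018.

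\bibitem{PY} N.~S. Pillai and J.~Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.}, 24, 2014.

\bibitem{Tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.

\end{thebibliography}

\end{document}
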